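\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\S{\mathbb S}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\Reg{\mathcal O}
\def\da{\mathsf d}
\def\df{\mathsf d_F}
\def\eps{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Grayson's theorem for the Sobolev gradient flow of length]{Grayson's theorem and the curve shortening limit for the Sobolev gradient flow of length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gradient flow of length for the scale-homogeneous Sobolev $H^1$ metric with weight $\lambda>0$ is a nonlocal ODE which contracts every closed curve to a point. Experiments of Schrader, Wheeler and Wheeler suggest that the point is round. We prove this for every rectifiable Jordan curve of length $L$ and enclosed area $A$, provided $\lambda\le\exp(-CL^2/A)$ with $C$ an absolute constant. The main step is to identify the limit $\lambda\to0$. For every closed $W^{1,1}$ curve in $\R^n$ and for all time, the Sobolev flow can be joined to the curve shortening flow, continued through its singularities, by a homotopy of area at most $C\lambda L^2$. This rate is optimal. We deduce convergence of the extinction times, and strong $H^1$ convergence at every regular time, before and after singularities. We also prove a form of Grayson's theorem for the classical flow whose constants depend only on $L$ and $A$.
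\end{abstract}

\maketitle

\section{Introduction}

Let $\S=\R/\Z$ and $n\ge2$. By a \emph{curve} we mean a map $\gamma\in W^{1,1}(\S,\R^n)$. We write
\[
L(\gamma):=\int_0^1|\gamma'(u)|\,du
\]
for its length, $s$ for arc length, and $\hat\gamma$ for its constant speed parametrisation on $\S$. The $L^2(ds)$-gradient flow of $L$ is the curve shortening flow $\partial_t\gamma=\kappa$, where $\kappa=\gamma_{ss}$. By the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Gr}, it shrinks a smooth Jordan curve of enclosed area $A$ to a round point at time $A/2\pi$. Other curves may become singular while their length is still positive.

The $L^2(ds)$ metric has vanishing geodesic distance \cite{MM}. This led Schrader, Wheeler and Wheeler \cite{SWW23,SWW} to study the gradient flows of $L$ for Sobolev metrics, which are also used for active contours \cite{SYM}. In \cite{SWW} they treat the homogeneous family
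\[
\ip{v,w}_{H^1_{\lambda,a}}=L^{-a}\int\ip{v,w}+\lambda^2L^2\ip{v_s,w_s}\,ds,\qquad\lambda>0,\ a\in\R,
\]
whose gradient flow can be written
\begin{equation}\label{GF}\tag{GFa}
\partial_tX=\frac{L(X)^a}{\ell^2}\,(K_\ell*X-X),\qquad \ell:=\lambda L(X),\qquad K_\ell(y):=\frac{e^{-|y|/\ell}}{2\ell}.
\end{equation}
Here $X$ is regarded as a periodic function of arc length and the convolution is over $\R$. They show that every curve converges to a constant map, that changing $a$ only reparametrises time, and that strict convexity is preserved. On numerical evidence they suggest that the asymptotic shape is a circle.

\begin{definition}
A solution of \eqref{GF} in the plane, with limit point $\mathsf x_\infty$, \emph{shrinks to a round point} if $(\hat X-\mathsf x_\infty)/L(X)$ converges in $H^1(\S,\R^2)$, up to shifts of the parameter, to a once-covered round circle.
\end{definition}

Our first main result is an analogue of Grayson's theorem.

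\begin{theorem}\label{thm:grayson}
There is an absolute constant $C$ with the following property. Let $X_0\in W^{1,1}(\S,\R^2)$ be a Jordan curve of length $L_0$ and enclosed area $A_0$. If
\[
0<\lambda\le\exp(-CL_0^2/A_0),
\]
then for every $a\in\R$ the solution of \eqref{GF} starting at $X_0$ shrinks to a round point.
\end{theorem}

Thus every rectifiable Jordan curve becomes round when $\lambda$ is small. The threshold does not depend on the curvature of $X_0$ or on how close $X_0$ comes to touching itself. We make no claim for larger $\lambda$, and we have not proved that the exponential is optimal.

The usual proofs of Grayson's theorem rely on parabolic smoothing and local maximum principles, and do not apply to \eqref{GF}. We instead compare \eqref{GF} with the curve shortening flow, by an estimate which involves nothing but length.

\begin{definition}
The \emph{area distance} between two curves is
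\[
\da(\gamma,\beta):=\inf_H\int_0^1\!\!\int_\S|H_u\wedge H_\sigma|\,du\,d\sigma,
\]
where $H:\S\times[0,1]\to\R^n$ ranges over Lipschitz homotopies from $\hat\gamma$ to $\hat\beta$. We call $\gamma$ and $\beta$ \emph{equivalent}, and write $\gamma\sim\beta$, if $\da(\gamma,\beta)=0$. The \emph{Fr\'echet distance} $\df(\gamma,\beta)$ is the infimum of $\norm{\gamma-\beta\circ h}_{L^\infty}$ over orientation-preserving homeomorphisms $h$ of $\S$.
\end{definition}

Altschuler and Grayson \cite{AG} continued the planar curve shortening flow through its singularities by lifting a curve to a helix-like space curve, called a ramp, and letting the pitch tend to zero. We denote the resulting flow by $S_t$. Proposition~\ref{prop:S} constructs it, up to equivalence, for all curves in $\R^n$, and shows that it agrees with the classical flow while the latter exists.

Let $X^\lambda$ be the solution of \eqref{GF} with $a=0$ and $X^\lambda(0)=X_0$. It reaches a constant map at a finite time $T_\lambda$, and we keep it constant afterwards.

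\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ such that for every $n\ge2$, every $X_0\in W^{1,1}(\S,\R^n)$ of length $L_0>0$ and every $\lambda>0$,
\[
\sup_{t\ge0}\ \da\big(X^\lambda(t),S_tX_0\big)\le C\lambda L_0^2 .
\]
For each $\lambda\le1$ there is a smooth immersed plane curve for which the left-hand side is at least $\lambda L_0^2/30$.
\end{theorem}

The area distance is weak, but the estimate implies strong convergence. Let $T_*$ be the first time at which $S_tX_0$ is equivalent to a constant map.

\begin{theorem}\label{thm:strong}
Let $X_0$ be as in Theorem~\ref{thm:rate}. There is an open set $\Reg\subset(0,T_*)$ of full measure on which $S_tX_0$ is equivalent to a smooth immersed solution $\Gamma(t)$ of the curve shortening flow, unique up to parametrisation. Moreover:
\begin{enumerate}
\item for every $t\in\Reg$ we have $\hat X^\lambda(t)\to\hat\Gamma(t)$ in $H^1(\S,\R^n)$ as $\lambda\to0$, up to shifts of the parameter;
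\item for $\lambda\le1$ we have $|T_\lambda-T_*|\le C_n\sqrt\lambda\,L_0^2$, and
\[
\df\big(X^\lambda(t),\Gamma(t)\big)\le C_n\sqrt\lambda\,L_0
\]
for all $t\in\Reg$ outside a set of measure at most $C_n\sqrt\lambda\,L_0^2$.
\end{enumerate}
\end{theorem}

The other ingredient of Theorem~\ref{thm:grayson} is Proposition~\ref{prop:uniform}. It says that the classical flow of a Jordan curve is nearly round once its length has fallen to $L_0\exp(-CL_0^2/A_0)$.

\emph{Earlier work.} Continuations of the planar flow past singularities are due to Angenent \cite{An} and Altschuler--Grayson \cite{AG}, and Deckelnick \cite{De} constructed global weak solutions in $\R^n$. For the fourth-order regularisations studied in \cite{BMN,BLNS}, convergence is proved up to the first singular time. Perelman \cite{Pe}, following \cite{AG}, used ramps in any codimension and controlled the least area of an annulus between two of them. The contraction of homotopy area, and the resulting bound for approximate solutions, appear for smooth plane curves in \cite{ZOKA}; Lemma~\ref{lem:ramp} combines these ideas. The last step of Proposition~\ref{prop:uniform} is the distance comparison of Huisken \cite{Hu} and Andrews--Bryan \cite{AB}, with the scale parameter held fixed. The main new tools here are the consistency estimate of Proposition~\ref{prop:consistency}, which needs no bound on curvature, and the use of Lemma~\ref{lem:separation} to open up narrow necks.

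The paper is organised as follows. Section~\ref{sec:form} records basic identities, and Section~\ref{sec:circle} computes the example which makes Theorem~\ref{thm:rate} sharp. In Section~\ref{sec:limit} we construct $S_t$ and estimate its distance from a general family of curves. Section~\ref{sec:conv} proves Theorems~\ref{thm:rate} and~\ref{thm:strong}, and Section~\ref{sec:round} proves Theorem~\ref{thm:grayson}. The appendix compares the area and Fr\'echet distances.

\section{Formulation}\label{sec:form}

Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line. A subscript $n$ indicates dependence on the dimension. From now on $a=0$.

We use the following facts from \cite[Theorem 1.1 and Section 5]{SWW}. For $L_0>0$ there is a unique maximal positive-length solution $X\in C^1([0,T_\lambda),W^{1,1})$. Its sup norm is non-increasing, and it converges in $W^{1,1}$ to a constant map as $t\uparrow T_\lambda<\infty$. The solutions for other $a$ are time reparametrisations of this one. These results are stated for $n=2$, but their proofs do not use the dimension.

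Put $T=X_s$ and $W=K_\ell*T$, so that $|W|\le1$. Since $K_\ell-\ell^2K_\ell''=\delta$, the flow is $X_t=K_\ell*X_{ss}=W_s$. Differentiating \eqref{GF} in $u$ gives $X_{ut}=\ell^{-2}(|X_u|W-X_u)$, and hence
\begin{equation}\label{speed}
\partial_t|X_u|=-\ell^{-2}\big(|X_u|-\ip{X_u,W}\big)\le0 .
\end{equation}
In particular $t\mapsto|X_u|$ is $C^1$ with values in $L^1$. Write $T=\sum_jc_je^{i\xi_js}$ with $\xi_j=2\pi j/L$, so that $c_0=0$ and $\sum|c_j|^2=1$. By \eqref{speed} and Parseval's identity, the dissipation is
\begin{equation}\label{diss}
\D:=-\frac{dL}{dt}=L\sum_j\frac{\xi_j^2|c_j|^2}{1+\ell^2\xi_j^2}=\int|W_s|^2+\ell^{-2}|T-W|^2\,ds .
\end{equation}
It follows that
\begin{equation}\label{dissbounds}
\int_0^{T_\lambda}\D\,dt=L_0,\qquad \frac{4\pi^2}{1+4\pi^2\lambda^2}\le L\D\le\frac1{\lambda^2}.
\end{equation}
For $\lambda\le1$ we therefore have $L\D\ge1/2$ and $T_\lambda\le L_0^2$.

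We also need some elementary properties of $\da$. It is a pseudometric. A homotopy which only reparametrises a curve has zero area, so $\da$ is unchanged by monotone reparametrisations of degree one. All constant maps are equivalent, and we denote any of them by $0$. Between smooth maps the infimum may be taken over smooth homotopies, by mollification. The linear homotopy, in a parameter for which both curves are Lipschitz, gives
\begin{equation}\label{dsup}
\da(\gamma,\beta)\le\tfrac12\norm{\gamma-\beta}_{L^\infty}\big(L(\gamma)+L(\beta)\big).
\end{equation}
Thus, by the Arzel\`a--Ascoli theorem, a uniformly bounded sequence of curves of bounded length has a $\da$-convergent subsequence. Finally, by Stokes' theorem the signed area $A$ of plane curves satisfies
\begin{equation}\label{darea}
|A(\gamma)-A(\beta)|\le\da(\gamma,\beta).
\end{equation}

\section{Evolution of a multiply covered circle}\label{sec:circle}

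Let $X_0$ be an $N$-fold circle of radius $r_0=L_0/(2\pi N)$. It remains an $N$-fold circle under \eqref{GF}. Its radius $r$ satisfies $\ell/r=2\pi N\lambda=:b$ and $r'=-1/((1+b^2)r)$, so
\[
r(t)^2=r_0^2-\frac{2t}{1+b^2}.
\]
The curve shortening flow reaches a point at $t=r_0^2/2$. At that time \eqref{darea} gives
\[
\da(X^\lambda(t),0)\ge N\pi r_0^2\,\frac{b^2}{1+b^2}=\frac{\lambda L_0^2}{2}\,\frac{b}{1+b^2}.
\]
For $\lambda\le1$ take $N=\lceil1/\lambda\rceil$. Then $2\pi\le b\le4\pi$, and the right-hand side exceeds $\lambda L_0^2/30$. Since $S_t$ is continuous in $t$ and extends the classical flow (Proposition~\ref{prop:S}), this proves the second assertion of Theorem~\ref{thm:rate}.

\section{Existence and stability of the limit flow}\label{sec:limit}

For a smooth map $\gamma:\S\to\R^n$ and $\eps>0$, the \emph{ramp} over $\gamma$ is the closed curve $\tilde\gamma(u)=(\gamma(u),\eps u)$ in $\R^n\times\R/\eps\Z$. Its curve shortening flow is smooth for all time, and the last component of its unit tangent stays positive; see \cite[Section 2]{AG} and \cite[2.3]{Pe}. The solution depends smoothly on smooth families of initial data. Let $S^\eps_t\gamma$ be its projection to $\R^n$, which lies in the convex hull of $\gamma$ by the maximum principle.

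\begin{lemma}\label{lem:ramp}
For smooth $\gamma$ and $\beta$,
\begin{equation}\label{rampcontract}
\limsup_{\eps\to0}\da(S_t^\eps\gamma,S_t^\eps\beta)\le\da(\gamma,\beta).
\end{equation}
If $Y:\S\times[0,t_1]\to\R^n$ is smooth, and $\kappa$ and $d\tilde s$ are the curvature vector and length element of the ramp $\tilde Y(t)$, then
\begin{equation}\label{duhamel}
\da\big(Y(t_1),S^\eps_{t_1}Y(0)\big)\le\int_0^{t_1}\!\!\int\big|\tilde Y_t^\perp-\kappa\big|\,d\tilde s\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a smooth family of curve shortening flows with parameter $\sigma$. Write $F_\sigma=J+\alpha F_s$ with $J$ normal, and let $\nabla$ be the normal connection. The normal parts of $\partial_tF_\sigma$ and $\partial_\sigma\kappa$ are $\nabla_tJ+\alpha\nabla_s\kappa$ and $\nabla_s^2J+\ip{J,\kappa}\kappa+\alpha\nabla_s\kappa$. Hence
\begin{equation}\label{jacobi}
\nabla_tJ=\nabla_s^2J+\ip{J,\kappa}\kappa .
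\end{equation}
So $f=(|J|^2+\delta^2)^{1/2}$ satisfies $f_t\le f_{ss}+|\kappa|^2f$, while $\partial_t\,ds=-|\kappa|^2ds$. Letting $\delta\to0$, we see that $\int|J|\,ds$ is non-increasing. At a fixed time, $F$ is a homotopy of area $\iint|J|\,ds\,d\sigma$, and projection to $\R^n$ does not increase area.

For \eqref{rampcontract}, flow the ramps over a smooth homotopy $H$ from $\gamma$ to $\beta$. Their initial area exceeds that of $H$ by at most $\eps\iint|H_\sigma|$.

For \eqref{duhamel}, let $F(\cdot,\sigma,\cdot)$ be the flow which starts from $\tilde Y(\sigma)$ at time $\sigma$. Then $J=\tilde Y_t^\perp-\kappa$ at $t=\sigma$. At $t=t_1$, the projection of $F$ joins $S^\eps_{t_1}Y(0)$ to $Y(t_1)$.
\end{proof}

We will apply \eqref{duhamel} to mollified curves. These may have very small speed, and therefore very large curvature. To control this we mollify with a band-limited kernel. Fix an even Schwartz function $\phi\ge0$ with $\int\phi=1$ whose Fourier transform $\mathcal F\phi$ is supported in $[-1,1]$, and put $\phi_r(y)=r^{-1}\phi(y/r)$. Then
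\begin{equation}\label{symbol}
0\le1-\mathcal F\phi_r(\xi)^2\le C\min(r^2\xi^2,1).
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $P:\R/M\Z\to\R^n$ be a trigonometric polynomial with frequencies in $[-1/r,1/r]$ and $|P|\le1$. Let $0<\eta\le1$, $\tilde P=(P,\eta)$ and $\Theta=\tilde P/|\tilde P|$. Then
\[
\int_{\{|P|<1/2\}}|\Theta_s|\,ds\le\frac Cr\int_0^M\big(1-|P|^2\big)\,ds .
\]
\end{lemma}

\begin{proof}
Bernstein's inequalities give $|P_s|\le1/r$, and $|\tilde P(z)|\le\sqrt2\,e^{|\operatorname{Im}z|/r}$ for $z\in\mathbb C$. Let $e$ be a standard Gaussian vector in $\R^{n+1}$ and put $f=e\cdot\tilde P$. By Crofton's formula, $\int_I|\Theta_s|=\pi\,\mathbb EN(I)$, where $N(I)$ is the number of zeros of $f$ in the interval $I$.

If $|P|<3/4$ everywhere, the claim follows because $f$ almost surely has at most $M/(\pi r)$ zeros in a period. Otherwise let $I$ be a component of $\{|P|<3/4\}$ which meets $\{|P|<1/2\}$, and let $s_0$ be an endpoint. Then $|I|\ge r/4$ and $|\tilde P(s_0)|\ge3/4$. We have $\mathbb E\log|f(z)|\le\log|\tilde P(z)|$ by concavity, and $\mathbb E\log|f(s_0)|\ge-C$. Jensen's formula on the disc of radius $2|I|$ about $s_0$ gives
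\[
\log2\cdot\mathbb EN(I)\le\frac{2|I|}r+C\le\frac{C|I|}r\le\frac Cr\int_I\big(1-|P|^2\big)\,ds .
\]
Now sum over $I$.
\end{proof}

The next definition covers Sobolev flows, classical flows and projections of ramps.

\begin{definition}
An \emph{admissible pair} on $[0,t_1]$ consists of $X\in C^1([0,t_1],W^{1,1}(\S,\R^n))$ and $m\in C^1([0,t_1],L^1(\S))$ with
\[
|X_u|\le m,\qquad m_t\le0,\qquad M:=\int_0^1m\,du>0 .
\]
\end{definition}

Given such a pair, we extend it periodically and put $s(u,t)=\int_0^um$. Then $X$ is a $1$-Lipschitz, $M$-periodic function of $s$. Convolutions are taken in $s$, and $\norm\cdot_1$ is the $L^1(ds)$ norm over one period. Time derivatives are taken at fixed $u$. For a Schwartz function $\chi$ we write $[\chi]:=\int_\R|y\chi(y)|\,dy$.

\begin{lemma}\label{lem:comm}
For an admissible pair and a Schwartz function $\chi$,
\[
\partial_t(\chi*X)=\chi*X_t+\mathcal R_\chi,\qquad\norm{\mathcal R_\chi}_1\le[\chi]\,|M'| .
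\]
\end{lemma}

\begin{proof}
Let $v=\partial_ts$, so that $v_u=m_t$. Differentiate $\int_\R\chi(s(u)-s(u'))X(u')m(u')\,du'$ in $t$ and integrate by parts in $u'$. This gives
\[
\mathcal R_\chi(u)=\int_\R\chi\big(s(u)-s(u')\big)\big(v(u)-v(u')\big)X_u(u')\,du' .
\]
Bound $|X_u|$ by $m$, and $|v(u)-v(u')|$ by the integral of $|m_t(w)|$ over $w$ between $u$ and $u'$. Then integrate against $m(u)\,du$ over a period. The resulting integrand is invariant under simultaneous integer shifts of $u,u',w$, so we may restrict $w$ to a period instead of $u$. For fixed $w$, the integral of $|\chi(s-s')|$ over pairs $s,s'$ on opposite sides of $s(w)$ equals $[\chi]$. Finally $\int_0^1|m_t|=|M'|$.
\end{proof}

We measure the failure of an admissible pair to be a curve shortening flow at scale $r$ by
\[
\E_r:=rM(0)+\frac1r\int_0^{t_1}\norm{1-|\phi_r*X_s|^2}_1dt+\int_0^{t_1}\norm{\phi_r*(X_t-X_{ss})}_1dt .
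\]

\begin{proposition}\label{prop:consistency}
For every admissible pair, every $r>0$ and every smooth $\gamma$,
\[
\limsup_{\eps\to0}\da\big(X(t_1),S^\eps_{t_1}\gamma\big)\le\da(X(0),\gamma)+C\E_r .
\]
\end{proposition}

\begin{proof}
Let $Y=\phi_r*X$, parametrised by $x=s/M\in\S$. By \eqref{dsup}, $\da(X,Y)\le CrM(0)$ at all times. The map $Y$ is a trigonometric polynomial in $x$ of bounded degree, with coefficients which are $C^1$ in $t$. So \eqref{duhamel} holds for $Y$, by approximation of the coefficients. In view of \eqref{rampcontract}, it remains to bound the right-hand side of \eqref{duhamel} as $\eps\to0$.

Put $P=\phi_r*X_s$ and $\eta=\eps/M$. In the notation of Lemma~\ref{lem:jensen},
\[
\tilde Y_s=\tilde P,\qquad d\tilde s=|\tilde P|\,ds,\qquad\kappa=\frac{\tilde P_s^\perp}{|\tilde P|^2},\qquad|\Theta_s|=\frac{|\tilde P_s^\perp|}{|\tilde P|}.
\]
The normal velocity is the same whether we hold $x$ or $u$ fixed. By Lemma~\ref{lem:comm}, the velocity at fixed $u$ is
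\[
\tilde P_s+\big(\phi_r*(X_t-X_{ss})+\mathcal R_{\phi_r},\ \eps\,\partial_t(s/M)\big).
\]
Therefore
\[
\int|\tilde Y_t^\perp-\kappa|\,d\tilde s\le C\norm{\phi_r*(X_t-X_{ss})}_1+Cr|M'|+\int\big|1-|\tilde P|^2\big|\,|\Theta_s|\,ds+O(\eps),
\]
uniformly in $t$. Where $|P|\ge1/2$ we have $|\Theta_s|\le2/r$ and $|1-|\tilde P|^2|\le1-|P|^2+\eta^2$. Elsewhere we use Lemma~\ref{lem:jensen}. So the last integral is at most $Cr^{-1}\norm{1-|P|^2}_1+O(\eps^2)$. Integrating in $t$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:S}
For each curve $\gamma$ and $t\ge0$ there is a curve $S_t\gamma$ of length at most $L(\gamma)$ such that:
\begin{enumerate}
\item if $\gamma$ is smooth, then $\da(S^\eps_t\gamma,S_t\gamma)\to0$ as $\eps\to0$;
\item $\da(S_t\gamma,S_t\beta)\le\da(\gamma,\beta)$;
\item $\da(X(t_1),S_{t_1}X(0))\le C\E_r$ for every admissible pair and every $r>0$;
\item $S_{t+t'}\gamma\sim S_{t'}S_t\gamma$ and $\da(S_t\gamma,\gamma)\le CL(\gamma)\sqrt t$;
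\item every smooth immersed curve shortening flow satisfies $\gamma(t)\sim S_t\gamma(0)$.
\end{enumerate}
Properties (1) and (2) determine $S_t\gamma$ up to equivalence.
\end{proposition}

\begin{proof}
Let $\gamma$ be smooth. Let $(X,z)$ be the flow of its ramp, with normal velocity, and let $m$ be the speed of the ramp. This pair is admissible, $M(0)\le L(\gamma)+\eps$, and $X_t=X_{ss}$. Since $0<z_s\le1$, we have $\int(1-|X_s|^2)\,ds=\int z_s^2\,ds\le\eps$. By \eqref{symbol},
\[
\int|X_s|^2-|\phi_r*X_s|^2\,ds\le Cr^2\int|X_{ss}|^2ds\le Cr^2|M'| .
\]
Hence
\begin{equation}\label{rampE}
\E_r\le Cr\big(L(\gamma)+\eps\big)+\eps t_1/r,
\end{equation}
which is $O(\sqrt\eps)$ for $r=\sqrt\eps$. By Proposition~\ref{prop:consistency}, $\limsup_{\eps'\to0}\da(S_t^\eps\gamma,S_t^{\eps'}\gamma)=O(\sqrt\eps)$. So the family $S_t^\eps\gamma$ is Cauchy, and it converges by the compactness noted after \eqref{dsup}.

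This defines $S_t$ on smooth curves, where (2) follows from \eqref{rampcontract}. Mollification and the same compactness extend $S_t$ and (2) to all curves. Proposition~\ref{prop:consistency} then gives (3).

For the first part of (4), apply (3) and \eqref{rampE} to the ramp flow on $[t,t+t']$, let $\eps\to0$, and use (2). For the second, apply (3) with $r=\sqrt t$ to the stationary pair $(\gamma,|\gamma'|)$. For (5), note that \eqref{rampE} holds with $\eps=0$ for a classical flow, and let $r\to0$.
\end{proof}

\section{Convergence to the curve shortening flow}\label{sec:conv}

We now estimate $\E_r$ along the Sobolev flow. The optimal rate comes from taking $r$ as small as the initial width of the kernel.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $X=X^\lambda$ and $t_1<T_\lambda$. By \eqref{speed}, $(X,|X_u|)$ is admissible. Put $r=\lambda L_0$, so that $\ell(t)\le r$. We claim that $\E_r\le CrL_0$.

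Since $\min(r^2\xi^2,1)\le2r^2\xi^2/(1+\ell^2\xi^2)$, equations \eqref{diss} and \eqref{symbol} give
\[
\norm{1-|\phi_r*T|^2}_1\le Cr^2\D .
\]
By \eqref{dissbounds}, the second term of $\E_r$ is at most $CrL_0$. For the third term we have $\phi_r*(X_t-X_{ss})=\ell^2K_\ell*\phi_r''''*X$. So it suffices to prove
\begin{equation}\label{fourth}
\int_0^{t_1}\norm{\phi_r''''*X}_1dt\le\frac{CL_0}r .
\end{equation}

Fix $t_2\le t_1$. For $t\le t_2$ define a kernel $\chi(\cdot,t)$ by
\[
\mathcal F\chi(\xi,t)=\xi^4\,\mathcal F\phi(r\xi)\exp\Big(-\int_t^{t_2}\frac{\xi^2}{1+\ell(\tau)^2\xi^2}\,d\tau\Big).
\]
Then $\chi(t_2)=\phi_r''''$ and $\chi_t*X+\chi*X_t=0$. By Lemma~\ref{lem:comm}, $\partial_t(\chi*X)=\mathcal R_{\chi(t)}$. Since $|X_u|$ is non-increasing in $t$,
\begin{equation}\label{adjoint}
\norm{\phi_r''''*X(t_2)}_1\le[\chi(0)]\,L_0+\int_0^{t_2}[\chi(t)]\,\D(t)\,dt .
\end{equation}
For the first term we used $|\chi*X|\le[\chi]$, which holds because $\int\chi=0$ and $X$ is $1$-Lipschitz in $s$.

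Let $\rho^2=r^2+t_2-t$. Then $\rho^4\mathcal F\chi(\zeta/\rho,t)=\zeta^4\mathcal F\phi(r\zeta/\rho)e^{-q(\zeta)}$, where
\[
q(\zeta)=\frac1{\rho^2}\int_t^{t_2}\frac{\zeta^2}{1+\ell^2\zeta^2/\rho^2}\,d\tau .
\]
On the support we have $|\zeta|\le\rho/r$, so $q\ge\frac12(1-r^2/\rho^2)\zeta^2\ge\frac12(\zeta^2-1)$. Since $\ell\le r\le\rho$, each derivative of $q$ is bounded by a fixed multiple of $1+\zeta^2$. The rescaled symbols therefore lie in a fixed bounded subset of Schwartz space, and so
\[
[\chi(t)]\le C(r^2+t_2-t)^{-3/2}.
\]
Insert this in \eqref{adjoint} and integrate in $t_2$. As $\int_0^\infty(r^2+\tau)^{-3/2}d\tau=2/r$, we obtain \eqref{fourth}, and hence the claim.

Proposition~\ref{prop:S}(3) now gives the estimate for $t<T_\lambda$. It extends to $t=T_\lambda$ by continuity, and to $t>T_\lambda$ by Proposition~\ref{prop:S}(2) and (4), since $S_t0\sim0$. The lower bound was proved in Section~\ref{sec:circle}.
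\end{proof}

\begin{remark}
The argument uses only that $\ell(t)\le r$. It therefore also applies when $\ell$ is constant, as for the inhomogeneous metric of \cite{SWW23}, and gives the bound $C\ell L_0$.
\end{remark}

To pass to stronger distances we must exclude thin folds, which have little area. Call a non-constant curve \emph{$R$-straight} if, as a periodic function of arc length,
\[
|\gamma(s)-\gamma(s')|\ge R/12\qquad\text{whenever }R/6\le|s-s'|\le R .
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:straight}
There is $\mu_n\in(0,1/2)$ such that the following hold for every $R$-straight curve $\gamma$ in $\R^n$.
\begin{enumerate}
\item Let $\omega$ be an arc of $\gamma$ of length at least $R$, closed up by its chord. If the chord has length at most $\mu_nR$, then $\da(\omega,0)>\mu_nR^2$. Also $\da(\gamma,0)>\mu_nR^2$.
\item If $\beta$ is $R$-straight and $\da(\gamma,\beta)\le\mu_nR^2$, then $\df(\gamma,\beta)\le R$.
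\end{enumerate}
\end{lemma}

A $C^1$ immersion is $R$-straight for all small $R$. Hence two equivalent $C^1$ immersions have Fr\'echet distance zero, and their constant speed parametrisations differ by a shift.

Straightness is controlled by dissipation. Consider an arc of $X^\lambda(t)$ of length $y\le L$, with chord length $d$. The squared $L^2$ distance on this arc from $T$ to the constants is $y(1-d^2/y^2)$. Split $T=(T-W)+W$ and apply the Poincar\'e inequality to $W$. By \eqref{diss} and the Cauchy--Schwarz inequality,
\begin{equation}\label{chord}
1-d^2/y^2\le(y+\ell^2/y)\,\D .
\end{equation}
For $\lambda\le1$ we have $L\ge1/(2\D)$, and it follows that
\begin{equation}\label{isstraight}
\ell\le R\le\frac1{10\D}\quad\Longrightarrow\quad X^\lambda(t)\text{ is $R$-straight.}
\end{equation}
The same holds for smooth immersions, with $\ell=0$ and $\D=\int|\kappa|^2ds$.

We will also use a standard smoothing estimate for the classical flow, which is a special case of \cite[2.2]{Pe} (see also \cite[Section 4]{AG}). If a smooth closed solution has $\int|\kappa|^2ds\le1/r$ at time $t'$, then it exists on $[t',t'+c_nr^2]$, and there
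\begin{equation}\label{smoothing}
|\nabla_s^j\kappa|^2\le C_{n,j}\,(t-t')^{-j-1},\qquad j\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Since $T_\lambda\le L_0^2$ for $\lambda\le1$, Theorem~\ref{thm:rate} gives $T_*\le L_0^2$. It also shows that each $t<T_*$ satisfies $t<T_\lambda$ for small $\lambda$.

Suppose that $\lambda_i\to0$, that $t_i\to t'$, and that the dissipation of $X^{\lambda_i}$ at time $t_i$ is bounded. The lengths are then bounded below. By \eqref{diss}, in the constant speed parameter $W$ is bounded in $H^1$ and $T-W\to0$ in $L^2$. With Theorem~\ref{thm:rate}, this shows:
\begin{itemize}
\item[($*$)] a subsequence of $\hat X^{\lambda_i}(t_i)$ converges in $H^1$ to an $H^2$ immersion equivalent to $S_{t'}X_0$.
\end{itemize}

Let $\Reg$ be the union of all open intervals on which $S_tX_0$ is equivalent to a smooth immersed curve shortening flow $\Gamma(t)$. By Lemma~\ref{lem:straight}, $\Reg\subset(0,T_*)$ and $\Gamma(t)$ is unique up to parametrisation. By \eqref{dissbounds}, Fatou's lemma and ($*$), for almost every $t'<T_*$ the curve $S_{t'}X_0$ is equivalent to an $H^2$ immersion. Approximate this immersion in $H^2$ by smooth ones. By \eqref{smoothing}, a subsequence of their flows converges smoothly on some interval $(t',t'+\delta)$, and by Proposition~\ref{prop:S} this interval lies in $\Reg$. So almost every $t'<T_*$ lies in $\Reg$ or is one of the countably many left endpoints of its components. Hence $\Reg$ has full measure.

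To prove (1), take $[t-\delta,t+\delta]\subset\Reg$ and any sequence $\lambda_i\to0$. Write $X^i=X^{\lambda_i}$ and let $L_i$ be its length. Choose $t_i\in[t-\delta,t]$ at which the dissipation is at most $L_0/\delta$. By ($*$), along a subsequence $t_i\to t'$ and $\hat X^i(t_i)\to\hat\Gamma(t')$ in $H^1$, up to a shift. As length is non-increasing, $\limsup L_i(t)\le L(\Gamma(t-\delta))$ along this subsequence. Using $[t,t+\delta]$ instead gives the lower bound $L(\Gamma(t+\delta))$. The sequence and $\delta$ were arbitrary, so
\begin{equation}\label{lengthconv}
L(X^\lambda(t))\to L(\Gamma(t))\qquad\text{for every }t\in\Reg .
\end{equation}
Next, $X_t=W_s$, so \eqref{speed} and \eqref{diss} give
\[
\int_0^1|X^i(u,t)-X^i(u,t_i)|^2\,|X^i_u(u,t)|\,du\le\delta L_0 .
\]
The normalised arc length of a point $u$ changes by at most $1-L_i(t)/L_i(t_i)$ between these two times. Hence
\[
\big\Vert\hat X^i(t)-\hat X^i(t_i)\big\Vert_{L^2}\le\sqrt{\delta L_0/L_i(t)}+L_i(t_i)-L_i(t).
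\]
Letting $i\to\infty$ and then $\delta\to0$ shows that $\hat X^\lambda(t)\to\hat\Gamma(t)$ in $L^2$, up to shifts. By \eqref{lengthconv} the $L^2$ norms of the derivatives converge, so the convergence holds in $H^1$.

To prove (2), put $R=C_n\sqrt\lambda L_0$, with $C_n\ge1$ so large that the bound in Theorem~\ref{thm:rate} is at most $\mu_nR^2$. By \eqref{lengthconv}, $L(\Gamma(t))$ is non-increasing on $\Reg$, so $\int_\Reg\int|\kappa|^2ds\,dt\le L_0$. By \eqref{isstraight}, the set of $t\in\Reg$ at which $\Gamma(t)$ is not $R$-straight has measure at most $10RL_0$. The same is true of the set of $t<T_\lambda$ at which $X^\lambda(t)$ is not $R$-straight. By Lemma~\ref{lem:straight}(1), almost every time between $T_\lambda$ and $T_*$ lies in one of these two sets, as does every $t\in\Reg$ with $t\ge T_\lambda$. At the times in $\Reg$ outside both sets, Lemma~\ref{lem:straight}(2) applies.
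\end{proof}

\section{Convergence to round points}\label{sec:round}

In this section $n=2$, Jordan curves are positively oriented, and $k$ is the scalar curvature. We first check that the circle attracts a neighbourhood which does not depend on $\lambda$. We then estimate the scale at which the classical flow enters this neighbourhood, and transfer the result using Theorem~\ref{thm:rate}.

\begin{lemma}\label{lem:stable}
Let $I=4\pi A/L^2$. If a solution of \eqref{GF} has $I\ge3/4$ at some time, then it shrinks to a round point.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$ and write $T=\sum c_je^{i\xi_js}$ with $c_j\in\mathbb C$. Put
\[
p_j=|c_j|^2,\qquad q=\sum_{|j|\ge2}p_j,\qquad\omega_j=\frac{4\pi^2j^2}{1+4\pi^2\lambda^2j^2}.
\]
Then $I=\sum p_j/j$, $LL'=-\sum\omega_jp_j$ and $2\pi A'=-\sum\omega_jp_j/j$. Since $\sum p_j(I-1/j)=0$,
\[
L^2I'=2\sum_{|j|\ge2}(\omega_j-\omega_1)(I-1/j)\,p_j .
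\]
So the inequality $I\ge3/4$ persists, and $L^2I'\ge\frac12(\omega_2-\omega_1)q$.

From $2p_1-1\le I\le(1+p_1)/2$ we get $p_1\ge1/2$. Since $|T|^2=1$, we have $\sum c_{j+2}\bar c_j=0$, and so $|c_1c_{-1}|\le2\sqrt q$. Therefore $p_{-1}\le8q$ and $1-I\le2(p_{-1}+q)\le18q$. Thus $L^2I'\ge(\omega_2-\omega_1)(1-I)/36$. By \eqref{dissbounds}, $L^2\le2(T_\lambda-t)/\lambda^2$, so $\int^{T_\lambda}L^{-2}dt=\infty$. Hence $I\to1$ and $p_1\to1$.

This is the required convergence, with the barycentre $\bar X=L^{-1}\int X\,ds$ in place of $\mathsf x_\infty$. By \eqref{speed},
\[
\bar X'=\frac1{\ell^2L}\int(X-\bar X)\ip{T,W}ds=o(1/L),
\]
because $\ip{T,W}$ converges to a constant in $L^2(ds/L)$. By \eqref{dissbounds} this is $o(|L'|)$, so $|\bar X-\mathsf x_\infty|=o(L)$.
\end{proof}

The next lemma is a quantitative avoidance principle. It turns an area between two flows into a distance between them.

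\begin{lemma}\label{lem:separation}
Let $\gamma(t)$ be the curve shortening flow of a smooth Jordan curve of length at most $1$ and area $A_0$. Let $0<\eta\le A_0/4$ and $0<t\le A_0/4\pi$. Then there are Jordan curves $\gamma^-$ inside and $\gamma^+$ outside $\gamma(t)$ with
\[
A(\gamma^\pm)=A(\gamma(t))\pm\eta,\qquad\operatorname{dist}(\gamma^\pm,\gamma(t))\ge\eta\,e^{-1/(4t)} .
\]
\end{lemma}

\begin{proof}
Let $f$ be a conformal map from the unit disc onto the interior of $\gamma(0)$. Let $g$ be a conformal map between the exteriors which fixes $\infty$. Both extend smoothly to the boundary with non-vanishing derivative \cite[Chapter 3]{Po}. By subharmonicity of $|f'|$ and $|g'|$, the curves $f(\{|z|=\rho\})$ for $\rho\le1$ and $g(\{|z|=\rho\})$ for $1\le\rho\le2$ have length at most $2$. The Laurent series of $g$ shows that the latter enclose area at least $\rho^2A_0$.

Index each of these two families by enclosed area $\sigma$, with $|\sigma-A_0|\le\eta$, and flow every member. By Grayson's theorem and the avoidance principle, they remain disjoint smooth Jordan curves up to time $t$, of area $\sigma-2\pi t$. Let $J$ be the outward normal component of the $\sigma$-derivative. By \eqref{jacobi},
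\[
J_t=J_{ss}+k^2J,\qquad J>0,\qquad\int J\,ds=1 .
\]

Fix $\sigma$. Since $\partial_t(J\,ds)=J_{ss}\,ds$, there is a coordinate $w\in\R/\Z$ with $w_s=J$ and $w_t=J_s$. In the coordinates $(w,t)$ the equation becomes
\[
J_t=J^2J_{ww}+k^2J\ge J^2J_{ww}.
\]
Let $\bar J$ solve the heat equation, with the same initial data, on the initial curve held fixed. The same change of variables gives $\bar J_t=\bar J^2\bar J_{ww}$. By the comparison principle, $J\ge\bar J$ as functions of $(w,t)$. The heat kernel of a circle of length at most $2$ is at least $(4\pi t)^{-1/2}e^{-1/(4t)}$, and $4\pi t\le1$. Hence $J\ge e^{-1/(4t)}$.

At time $t$ each family foliates an annulus, on which $|\nabla\sigma|=1/J\le e^{1/(4t)}$. The leaves $\sigma=A_0\pm\eta$ therefore have the required properties.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $\gamma(t)$ be the curve shortening flow of a smooth Jordan curve of length at most $1$ and area $A_0$. Then
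\[
k^2\le\Big(\frac{2\pi}{L(\gamma(t))}\Big)^2+e^{C/A_0}\qquad\text{for }\ \frac{A_0}{4\pi}\le t<\frac{A_0}{2\pi}.
\]
\end{proposition}

\begin{proof}
For two points of the curve, let $d$ be their distance in the plane and $l\le L/2$ their distance along the curve.

\emph{Step 1: a time of bounded curvature.} Since $\iint k^2ds\,dt\le1$, there is a time in $[A_0/8\pi,A_0/6\pi]$ at which $\int k^2ds\le24\pi/A_0$. By \eqref{smoothing}, there is $t_0\in[A_0/8\pi,A_0/4\pi]$ at which $|k|\le1/R$, where $R=cA_0$ with $c\le1$. At this time
\begin{equation}\label{shortchord}
d\ge l-\frac{l^3}{24R^2}\qquad\text{for }l\le R .
\end{equation}
In particular $\gamma(t_0)$ is $R$-straight.

\emph{Step 2: there are no narrow necks.} Put $\eta=\mu_2R^2\le A_0/4$ and $\delta=\eta e^{-2\pi/A_0}$. We claim that at time $t_0$,
\begin{equation}\label{longchord}
d\ge\delta\qquad\text{for }l\ge R .
\end{equation}
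Take a pair of points which minimises $d$ subject to $l\ge R$. We may assume $d\le\mu_2R$. Then $l>R$ by \eqref{shortchord}, so the chord is normal to the curve at both ends. The open chord does not meet the curve. Indeed, by minimality a point of intersection would lie at distance less than $R$ along the curve from an endpoint. That part of the curve is a graph over the tangent line at the endpoint, and meets the normal line only once.

The chord therefore cuts either the interior or the exterior of $\gamma(t_0)$ into two pieces. A bounded piece is a Lipschitz disc, enclosed by the chord and an arc of length at least $R$. By Lemma~\ref{lem:straight}(1), its area exceeds $\eta$.

Take $\gamma^\pm$ from Lemma~\ref{lem:separation}. If the chord is interior, then the interior of $\gamma^-$ meets both pieces, since it omits only area $\eta$. Being connected, it meets the chord, and hence so does $\gamma^-$. If the chord is exterior, the same argument applies to the exterior of $\gamma^+$. In both cases $d\ge\eta e^{-1/(4t_0)}\ge\delta$.

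\emph{Step 3: distance comparison.} Put $\rho=\delta/\pi\le R/2$ and
\[
\alpha=\frac{\pi l}L,\qquad\psi=\frac L\pi\sin\alpha,\qquad g(\psi)=2\rho\arctan\frac\psi{2\rho}.
\]
We have $g<\delta$, and $g(\psi)\le g(l)\le l-l^3/(6R^2)$ for $l\le R$. By \eqref{shortchord} and \eqref{longchord}, $d\ge g(\psi)$ at time $t_0$. We show, following \cite{AB}, that this inequality persists.

For small $\eps>0$ let $G=(1-\eps(1+t))g$. Since $g''+2g'(1-g')/\psi=0$, we have
\begin{equation}\label{Gineq}
G''+2G'(1-G')/\psi\ge0 .
\end{equation}
The function $Z=d-G(\psi)$ is positive for distinct points at time $t_0$. It is also positive for distinct nearby points, locally uniformly in time. Suppose that it first vanishes at some later time, at distinct points $x,y$, labelled so that the positive arc from $x$ to $y$ has length $l$. Let $e$ be the unit vector from $\gamma(x)$ to $\gamma(y)$. The first derivative conditions give
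\[
\ip{e,T(x)}=\ip{e,T(y)}=G'\cos\alpha=:\cos\theta,\qquad0<\theta\le\pi/2 .
\]

If $T(x)=T(y)$, the chord lies on opposite sides of the curve near its two ends, so it meets the curve at a third point $z$. The function $\psi$ is a metric, and $G$ is increasing and strictly concave with $G(0)=0$. So $d(x,y)=d(x,z)+d(z,y)>G(\psi(x,y))$, a contradiction.

Hence $T(x)$ and $T(y)$ are reflections of each other in $e$, and make an angle $2\theta$. Move $x$ and $y$ apart at unit speed. The second derivative condition gives
\[
\partial_td=\ip{e,\kappa(y)-\kappa(x)}\ge4G''\cos^2\alpha-\frac{4\pi}LG'\sin\alpha .
\]
Since $\int_x^yk^2ds\ge4\theta^2/l$ and $\int k^2ds\ge4\pi^2/L$,
\[
\partial_t\psi\le-\frac{4\theta^2}l\cos\alpha-\frac{4\pi}L(\sin\alpha-\alpha\cos\alpha).
\]
Convexity of $\arccos^2$ on $[0,1]$ gives $\theta^2-\alpha^2\ge(2l/\psi)(1-G')\cos\alpha$. Combining these inequalities with \eqref{Gineq},
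\[
\partial_tZ\ge\eps g+4G''\cos^2\alpha+\frac{4G'\cos\alpha}l(\theta^2-\alpha^2)\ge\eps g>0 .
\]
This is impossible at a first zero. Letting $\eps\to0$, we obtain $d\ge g(\psi)$ for all $t\ge t_0$.

Finally, compare the terms of order $l^3$ as $l\to0$. This gives $k^2\le(2\pi/L)^2+2/\rho^2$, and $2/\rho^2\le e^{C/A_0}$ because $A_0\le1/4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grayson}]
By time reparametrisation, reflection and scaling, we may assume that $a=0$, that $X_0$ is positively oriented and that $L_0=1$. Consider the images of circles under a Riemann map onto the interior of $X_0$. They are smooth Jordan curves of length at most $1$, and they converge uniformly to an absolutely continuous parametrisation of $X_0$ \cite[Chapters 2 and 6]{Po}. Choose one of them with area at least $A_0/2$ and within area distance $\lambda$ of $X_0$, and let $\gamma(t)$ be its curve shortening flow. By Theorem~\ref{thm:rate} and Proposition~\ref{prop:S},
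\begin{equation}\label{close}
\da(X^\lambda(t),\gamma(t))\le C\lambda
\end{equation}
for as long as $\gamma(t)$ exists.

By Proposition~\ref{prop:uniform}, in the second half of its life $\gamma$ satisfies $|k|\le2\pi/L+e^{C_1/A_0}$, for an absolute constant $C_1\ge1$. Put $b=\frac1{10}e^{-C_1/A_0}$, and let $t_1$ be the time at which $L(\gamma)=b$. By the isoperimetric inequality, $t_1$ lies in that second half. For $t\ge t_1$ we then have $|k|\le(2\pi+\frac1{10})/L$. Since $\int k\,ds=2\pi$, the tangent angle differs from that of a circle by at most $\frac1{10}$. So, in the notation of Lemma~\ref{lem:stable}, $I(\gamma)\ge2p_1-1\ge\cos\frac15>0.9$. The curvature bound also gives $L(\gamma)\ge b/2$ on $[t_1,t_1+b^2/200]$.

By taking the constant in the theorem large, we can make $\lambda^{1/4}b^{-2}$ smaller than any given absolute constant. On the interval above, \eqref{darea} and \eqref{close} then give
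\begin{equation}\label{areaclose}
A(X^\lambda(t))\ge(1-C\lambda b^{-2})\,A(\gamma(t))>0 .
\end{equation}
In particular the interval lies in $[0,T_\lambda)$. By \eqref{dissbounds} it contains a time $t$ at which $\D\le200b^{-2}$, and then $L(X^\lambda(t))\ge b^2/400$. By \eqref{isstraight}, both $X^\lambda(t)$ and $\gamma(t)$ are $R$-straight for $R=C\sqrt\lambda$. So \eqref{close} and Lemma~\ref{lem:straight}(2) give $\df(X^\lambda(t),\gamma(t))\le C\sqrt\lambda$.

Divide $X^\lambda(t)$ into arcs of equal length $y\in[\lambda^{1/4},2\lambda^{1/4}]$. By \eqref{chord}, each chord has length at least $(1-C\lambda^{1/4}b^{-2})y$. Moving each vertex by at most $C\sqrt\lambda$ produces a polygon inscribed in $\gamma(t)$, in cyclic order. Hence
\[
L(\gamma(t))\ge(1-C\lambda^{1/4}b^{-2})\,L(X^\lambda(t)).
\]
Together with \eqref{areaclose}, this gives $I(X^\lambda(t))\ge3/4$. Lemma~\ref{lem:stable} completes the proof.
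\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:straight}}\label{app}

We push a homotopy of small area into a lattice graph, in the manner of the Federer--Fleming deformation theorem, and then work in the universal cover of the graph.

Put $\rho=R/(20\sqrt n)$. Call the hyperplanes $x_i\in\rho(\Z+\frac12)$ \emph{walls}, and let $\Sigma$ be the set of points lying on at least two walls. Let $H$ be a Lipschitz homotopy of area less than $2\mu_nR^2$. The projection of its image to each coordinate $2$-plane has measure less than $2\mu_nR^2$. So, after a uniformly random translation in $[0,\rho]^n$, the image meets $\Sigma$ with probability at most $n^2\mu_nR^2/\rho^2$. A given segment of length at most $\mu_nR$ meets a wall with probability at most $n\mu_nR/\rho$. For small $\mu_n$ we may therefore assume that the image of $H$ misses $\Sigma$, and, in the case of $\omega$, that the chord misses the walls.

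Let $q:\R\to\R$ be rounding to the nearest point of $\rho\Z$, made continuous by linear interpolation on short intervals about the points of $\rho(\Z+\frac12)$. Let $Q$ apply $q$ to each coordinate. Then $|Q(x)-x|\le R/40$. If the intervals are short enough, $Q$ maps the image of $H$ into the graph formed by the edges of the lattice $\rho\Z^n$, and is constant on the chord. The universal cover of this graph is a tree. Let $z_\gamma$ be a lift of $Q\circ\gamma$ to the tree, as a function of the arc length of $\gamma$. It is defined on the given arc in the case of $\omega$, and on $\R$ otherwise. We claim that
\begin{equation}\label{tree}
z_\gamma(s)=z_\gamma(s')\quad\Longrightarrow\quad|s-s'|<R/6 .
\end{equation}

Suppose $z_\gamma(s)=z_\gamma(s+h)$. Then $|\gamma(s)-\gamma(s+h)|\le R/20$, so $h\notin[R/6,R]$. Suppose $h>R$. The centre of the tripod spanned by $z_\gamma(s)$, $z_\gamma(s+h/3)$ and $z_\gamma(s+2h/3)$ is visited in each third of $[s,s+h]$. Of the two gaps between these three visits, one lies in $[h/6,2h/3]$. Repeating the argument, we reach a gap in $[R/6,R]$, which is impossible. This proves \eqref{tree}.

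If $H$ joins $\omega$ or $\gamma$ to a constant map, then the lift is closed or periodic, contradicting \eqref{tree}. This proves (1).

For (2), let $H$ join $\gamma$ to $\beta$, and lift $Q\circ H$. We obtain $z_\gamma$ and $z_\beta$, on each of which translation by one period acts as the same deck transformation. By \eqref{tree} this transformation is not the identity, so it translates a line in the tree. Identify this line with $\R$, oriented in the direction of translation. Let $\zeta:\R\to\R^n$ be its projection to the lattice graph, which is a closed curve.

Let $f(s)$ be the maximum, over $s'\le s$, of the nearest point projection of $z_\gamma(s')$ to the line. Then $f$ is continuous and non-decreasing, and takes a period of $\gamma$ to a period of $\zeta$. The path $z_\gamma$ passes through the point $f(s)$ at some parameter $s'\le s$ and at some parameter $s''\ge s$. By \eqref{tree}, $s-s'<R/6$. Hence
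\[
|\gamma(s)-\zeta(f(s))|\le R/6+R/40 .
\]
Approximating $f$ by homeomorphisms gives $\df(\gamma,\zeta)\le R/2$. The same holds for $\beta$, and (2) follows. \qed

\end{document}
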